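\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intr}{\int_{\R^N}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\crad}{c_{\rm rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Quasi-linear equations via penalized dilations]{Mountain pass solutions for quasi-linear\\ equations via penalized dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two existence theorems of Pellacci and Squassina for quasi-linear equations in $\R^N$ without the Ambrosetti--Rabinowitz condition. The solution comes from one application of the classical Mountain Pass theorem to a $C^1$ functional. Non-smooth critical point theory, the monotonicity trick and elliptic regularity are not used.
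\end{abstract}
\maketitle

\section{Introduction}

For $1<p<N$, the quasi-linear equation
\begin{equation}\label{eq}
-{\rm div}\Big[j_t(u,|Du|)\frac{Du}{|Du|}\Big]+j_s(u,|Du|)+V(|x|)u^{p-1}=g(u),\qquad u\geq 0\quad\text{in $\R^N$},
\end{equation}
is formally the Euler equation of
$$
f(u)=\intr j(u,|Du|)+\frac1p\intr V(|x|)|u|^p-\intr G(u),\qquad G(s)=\int_0^s g.
$$
A variational treatment meets two obstacles. Since $j$ depends on $u$, the functional $f$ is in general not differentiable on $W^{1,p}(\R^N)$. Moreover, without a condition of Ambrosetti--Rabinowitz type \cite{AR}, there is no evident bound on its Palais--Smale sequences.

Pellacci and Squassina \cite{PS} overcame both obstacles, following the work of Azzollini and Pomponio \cite{AP} on the semi-linear case. They replace $g$ by $\lambda g$ and solve the new equation for a sequence $\lambda_h\nearrow1$. This is done with a version \cite{Sq1} of the monotonicity trick of Struwe and Jeanjean \cite{J2} for the non-smooth theory of \cite{CDM}, together with a theorem on the pointwise convergence of gradients \cite{BM} and a non-smooth symmetric criticality principle \cite{Sq2}. They then prove regularity of these solutions, bound them by the Poho\v zaev identity of \cite{DMS}, and pass to the limit. We know of no other proof in this generality.

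Two other methods each deal with one of the obstacles, and we borrow from both. The first is to add a dilation parameter $\theta$ to the unknowns. It is due to Jeanjean \cite{J1} and was developed by Hirata, Ikoma and Tanaka \cite{HIT}; see \cite{Az,PW} for quasi-linear applications. It usually relies on a localized minimax principle to keep $\theta$ near zero. The second is to work in $W^{1,p}\cap L^\infty$, where $f$ is of class $C^1$. This space appears in the work of Arcoya and Boccardo \cite{AB}, and its Cerami sequences were studied by Candela and Palmieri \cite{CP}. Candela and Salvatore \cite{CS} used them to find radial solutions in $\R^N$ under the Ambrosetti--Rabinowitz condition, by proving that their weak limits are bounded functions.

The purpose of this note is to obtain the theorems of \cite{PS} from these ideas and two further observations. First, if we add $\theta^2$ to the dilated functional, then \emph{every} Cerami sequence is bounded in $\R\times W^{1,p}$, so that no special sequence has to be selected. Second, for radial functions, the sign condition on $j_s$ disposes of the term $j_s(u,|Du|)$ through one \emph{linear} test function. Strong convergence then follows without any $L^\infty$ estimate and before we know that the limit solves the equation.

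Our hypotheses are those of \cite{PS}. The function $j:\R\times\R^+\to\R^+$ is of class $C^1$, increasing and strictly convex in its second variable, and for some $\alpha,\beta>0$ and all $s\in\R$, $t\geq0$,
\begin{gather}
\alpha t^p\leq j(s,t)\leq\beta t^p,\qquad |j_s(s,t)|\leq\beta t^p,\qquad |j_t(s,t)|\leq\beta t^{p-1},\label{growth}\\
j_s(s,t)s\geq0.\label{sign}
\end{gather}
Let $p^*=Np/(N-p)$, let $\|\cdot\|_q$ be the norm of $L^q(\R^N)$, and let $\mathcal S$ be the best constant in $\mathcal S\|u\|_{p^*}^p\leq\|Du\|_p^p$. The potential $V\in C^1(\R^+)$ satisfies
\begin{equation}\label{V}
0<m\leq V\leq M,\qquad \|K\|_{N/p}<\alpha p\,\mathcal S,\quad\text{where }K(x):=|x|V'(|x|).
\end{equation}
The function $g:\R\to\R^+$ is continuous, vanishes on $(-\infty,0]$, and satisfies
\begin{gather}
\lim_{s\to0^+}\frac{g(s)}{s^{p-1}}=\lim_{s\to+\infty}\frac{g(s)}{s^{p^*-1}}=0,\label{g1}\\
pG(s_0)>Ms_0^p\quad\text{for some $s_0>0$}.\label{g2}
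\end{gather}
The first result is \cite[Theorem 1.1]{PS}.

\begin{theorem}\label{rad}
Under \eqref{growth}--\eqref{g2}, there is a radial function $u\in W^{1,p}(\R^N)$, with $u\geq0$ and $u\neq0$, which solves \eqref{eq} in the sense of distributions.
\end{theorem}

\noindent
To prove it, we apply the Mountain Pass theorem to
$$
F(\theta,v)=f\big(v(e^{-\theta}\cdot)\big)+\theta^2,\qquad \theta\in\R,\quad v\in W^{1,p}_{\rm rad}(\R^N)\cap L^\infty(\R^N).
$$
The nonlinearity cancels in the expression $NF-\partial_\theta F$, and what remains controls both $\theta$ and the gradient. Beyond basic facts on Sobolev spaces, the only other tool is the compact embedding for radial functions.

The second result concerns monotone potentials.

\begin{theorem}\label{sym}
Under \eqref{growth}--\eqref{g2}, suppose that $V$ is nondecreasing. Then every nonnegative radial distributional solution $u\in W^{1,p}(\R^N)$ of \eqref{eq} is a nonincreasing function of $|x|$. In particular, \eqref{eq} has a nontrivial solution with all these properties.
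\end{theorem}

\noindent
This contains \cite[Theorem 1.2]{PS}, which provides one solution equal to its Schwarz symmetrization. In place of \eqref{g1}, that theorem makes the stronger assumption that $g(s)\leq\eps s^{p-1}+C_\eps s^{q-1}$ for every $\eps>0$, with $p<q<p^*$. Its proof repeats the minimax construction with polarizations. Ours is a variant of the classical energy argument for radial ground states (see \cite{FLS}).

It is also noted in \cite{PS} that the two solutions lie, respectively, at the radial and at the unrestricted Mountain Pass level. We recover this in Proposition~\ref{levels}, which is not needed for the theorems.

\section{Proof of Theorem \ref{rad}}

We assume \eqref{growth}--\eqref{g2} throughout, and $C$ denotes a constant that may change from line to line. Set
$$
E=W^{1,p}_{\rm rad}(\R^N),\quad \|u\|^p=\|Du\|_p^p+\|u\|_p^p,\qquad X=E\cap L^\infty(\R^N),\quad\|u\|_X=\|u\|+\|u\|_\infty.
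$$
We use the following two classical facts.

\smallskip\noindent
(A) \emph{The Mountain Pass theorem with Cerami sequences} \cite[Chapter IV, Section 1]{Ek}. Let $Y$ be a real Banach space, $F\in C^1(Y)$ and $\bar y\in Y$. Let $b$ be the infimum of $\max F\circ\gamma$ over the continuous paths $\gamma:[0,1]\to Y$ from $0$ to $\bar y$. If $b>\max\{F(0),F(\bar y)\}$, there is a sequence $(y_h)$ with $F(y_h)\to b$ and $(1+\|y_h\|_Y)\|F'(y_h)\|_{Y^*}\to0$.

\smallskip\noindent
(B) \emph{Radial compactness} \cite{St,Li}. The embedding of $E$ in $L^q(\R^N)$ is compact for $p<q<p^*$, and the elements of $E$ tend to zero at infinity. Moreover, by the one-dimensional Sobolev embedding, they are locally absolutely continuous functions of $|x|>0$, and weak convergence in $E$ implies uniform convergence on compact subsets of $\R^N\setminus\{0\}$.

\smallskip
The function $J(s,\xi)=j(s,|\xi|)$ is of class $C^1$ on $\R\times\R^N$, because $j_t(s,0)=0$. It is strictly convex in $\xi$ and $J(s,0)=0$, so that
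\begin{equation}\label{coer}
J_\xi(s,\xi)\cdot\xi\geq J(s,\xi)\geq\alpha|\xi|^p.
\end{equation}
By \eqref{g1},
\begin{equation}\label{gbound}
0\leq g(s)\leq\frac m2|s|^{p-1}+C|s|^{p^*-1}.
\end{equation}
For $u\in W^{1,p}(\R^N)$ and $\varphi\in W^{1,p}(\R^N)\cap L^\infty(\R^N)$ we put
\begin{align*}
\langle f'(u),\varphi\rangle&=\intr\Big(J_\xi(u,Du)\cdot D\varphi+J_s(u,Du)\varphi+V|u|^{p-2}u\varphi-g(u)\varphi\Big),\\
Q(u)&=\intr J_\xi(u,Du)\cdot Du-\frac1p\intr K|u|^p.
\end{align*}
By the growth conditions and dominated convergence, $f$, $Q$ and $\langle f'(\cdot),\varphi\rangle$ are continuous on $W^{1,p}(\R^N)$. By \eqref{coer}, \eqref{V} and the inequalities of H\"older and Sobolev,
\begin{equation}\label{Q}
Q(u)\geq\delta\|Du\|_p^p,\qquad \delta:=\alpha-\frac{\|K\|_{N/p}}{p\,\mathcal S}>0.
\end{equation}
Finally, let $T_\theta v=v(e^{-\theta}\cdot)$, so that $F(\theta,v)=f(T_\theta v)+\theta^2$. We have $\|T_\theta v\|_X\leq e^{N|\theta|/p}\|v\|_X$, and $(\theta,v)\mapsto T_\theta v$ is continuous from $\R\times E$ to $E$.

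The next two lemmas check the hypotheses of (A) for $Y=\R\times X$.

\begin{lemma}\label{smooth}
The functional $F$ is of class $C^1$ on $\R\times X$. With $u=T_\theta v$,
\begin{equation}\label{der}
\langle\partial_vF(\theta,v),\varphi\rangle=\langle f'(u),T_\theta\varphi\rangle,\qquad
\partial_\theta F(\theta,v)=Nf(u)-Q(u)+2\theta.
\end{equation}
\end{lemma}

\begin{proof}
A change of variable gives
$$
F(\theta,v)=\theta^2+e^{N\theta}\Big(\intr J(v,e^{-\theta}Dv)+\frac1p\intr V(e^\theta|x|)|v|^p-\intr G(v)\Big).
$$
By \eqref{growth} and dominated convergence, the map $(v,\xi)\mapsto\int J(v,\xi)$ on $L^\infty\times L^p$ has the Gateaux derivative $(J_s(v,\xi),J_\xi(v,\xi))\in L^1\times L^{p'}$, which depends continuously on $(v,\xi)$. Hence the first integral is $C^1$. The second has the partial derivatives
$$
pV(e^\theta|x|)|v|^{p-2}v\in L^{p'}\qquad\text{and}\qquad\intr K(e^\theta x)|v|^p,
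$$
the latter by Fubini's theorem, as $\partial_\theta V(e^\theta|x|)=K(e^\theta x)$. Both are continuous in $(\theta,v)$, since $V$ is bounded and continuous, dilations act continuously on $L^{N/p}$, and $v\mapsto|v|^p$ is continuous from $E$ to $L^{N/(N-p)}$. The third integral is $C^1$ by \eqref{gbound}. Differentiating and changing variable back, we get \eqref{der}.
\end{proof}

\begin{lemma}\label{geo}
There is a Lipschitz, compactly supported, radially nonincreasing function $w$ with $f(w)<0$. For any such $w$, the level $b$ of $F$ defined in {\rm(A)} by $\bar y=(0,w)$ is positive.
\end{lemma}

\begin{proof}
As in \cite{BL}, take $w(x)=s_0\min\{1,(R+1-|x|)^+\}$. For large $R$, \eqref{g2} gives
$$
f(w)\leq-\Big(G(s_0)-\frac Mps_0^p\Big)|B_R|+CR^{N-1}<0.
$$
By \eqref{gbound}, $f(u)\geq\alpha\|Du\|_p^p+\frac m{2p}\|u\|_p^p-C\|u\|^{p^*}$. So there are $\sigma,\rho>0$ such that $f(u)\geq\sigma\|u\|^p$ whenever $\|u\|\leq\rho$. In particular $\|w\|>\rho$. Every path from $(0,0)$ to $(0,w)$ therefore contains a point with $\|T_\theta v\|=\rho$, and there $F(\theta,v)\geq\sigma\rho^p$.
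\end{proof}

We turn to compactness. No bound in $L^\infty$ is assumed in the next statement.

\begin{proposition}\label{comp}
Let $(u_h)\subset X$ be bounded in $E$ and satisfy
\begin{equation}\label{cerami}
(1+\|u_h\|_X)\|f'(u_h)\|_{X^*}\to0.
\end{equation}
Then a subsequence of $(u_h)$ converges strongly in $E$.
\end{proposition}

\begin{proof}
We may assume that $u_h\rightharpoonup u$ in $E$. By (B), $u_h\to u$ locally uniformly in $\R^N\setminus\{0\}$. Let $A_h$ be $f'(u_h)$ without the term containing $J_s$, that is,
$$
\langle A_h,\varphi\rangle=\intr\Big(J_\xi(u_h,Du_h)\cdot D\varphi+V|u_h|^{p-2}u_h\varphi-g(u_h)\varphi\Big).
$$
The sequence $(A_h)$ is bounded in $E^*$.

Let $\eta\in C_c^\infty(\R^N\setminus\{0\})$ be radial, with $0\leq\eta\leq1$. Then $\eta u\in X$, and \eqref{cerami} gives $\langle f'(u_h),u_h-\eta u\rangle\to0$. Since $u_h-\eta u=(1-\eta)u_h+\eta(u_h-u)$, the sign condition \eqref{sign} yields
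$$
\intr J_s(u_h,Du_h)(u_h-\eta u)\geq-\beta\|Du_h\|_p^p\,\|\eta(u_h-u)\|_\infty,
$$
and the right-hand side tends to zero. Thus $\limsup_h\langle A_h,u_h-\eta u\rangle\leq0$, and so
$$
\limsup_h\,\langle A_h,u_h-u\rangle\leq C\|u-\eta u\|,
$$
with $C$ independent of $\eta$. Now choose $\eta_k(x)=\chi(x/k)(1-\chi(kx))$, where $\chi\in C_c^\infty(\R^N;[0,1])$ is radial and equal to $1$ near the origin. Then $\eta_ku\to u$ in $E$, because
$\|uD\eta_k\|_p\leq2\|D\chi\|_N\|u\|_{L^{p^*}(\{\eta_k\neq1\})}\to0$. Hence
\begin{equation}\label{Splus}
\limsup_h\,\langle A_h,u_h-u\rangle\leq0.
\end{equation}

The rest is the standard monotonicity argument of Leray and Lions \cite{LL}. Fix $q\in(p,p^*)$. By \eqref{g1}, for each $\eps>0$ we have $g(s)\leq\eps(|s|^{p-1}+|s|^{p^*-1})+C_\eps|s|^{q-1}$, so (B) gives $\int g(u_h)(u_h-u)\to0$. Also, $J_\xi(u_h,Du)\to J_\xi(u,Du)$ in $L^{p'}$ by dominated convergence. Together with \eqref{Splus} and $u_h\rightharpoonup u$, this shows that the nonnegative functions
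$$
d_h=\big(J_\xi(u_h,Du_h)-J_\xi(u_h,Du)\big)\cdot(Du_h-Du)+V\big(|u_h|^{p-2}u_h-|u|^{p-2}u\big)(u_h-u)
$$
tend to zero in $L^1$. Along a subsequence, $d_h\to0$ a.e.\ and $d_h\leq d$ for some $d\in L^1$. By \eqref{coer}, \eqref{growth} and Young's inequality,
\begin{equation}\label{dom}
|Du_h|^p+|u_h|^p\leq C\big(d+|Du|^p+|u|^p\big).
\end{equation}
At almost every point, $(Du_h)$ is therefore bounded, and each of its cluster points $\xi$ satisfies $(J_\xi(u,\xi)-J_\xi(u,Du))\cdot(\xi-Du)=0$. Strict convexity forces $\xi=Du$. So $Du_h\to Du$ a.e., and $u_h\to u$ in $E$ by \eqref{dom} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{rad} concluded}\label{concl}
By Lemmas \ref{smooth} and \ref{geo}, (A) provides a Cerami sequence $(\theta_h,v_h)$ for $F$ at the level $b>0$. Put $u_h=T_{\theta_h}v_h$. By \eqref{der} and \eqref{Q},
\begin{align*}
Nb+o(1)=(NF-\partial_\theta F)(\theta_h,v_h)&=Q(u_h)+N\theta_h^2-2\theta_h\\
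&\geq\delta\|Du_h\|_p^p+N\theta_h^2-2\theta_h.
\end{align*}
Hence $\theta_h$ and $\|Du_h\|_p$ are bounded. The operators $T_{\pm\theta_h}$ are then uniformly bounded on $X$, so the first formula in \eqref{der} shows that $(u_h)$ satisfies \eqref{cerami}. In particular, by \eqref{sign}, \eqref{coer} and \eqref{gbound},
$$
o(1)=\langle f'(u_h),u_h\rangle\geq\frac m2\|u_h\|_p^p-C\|Du_h\|_p^{p^*},
$$
and $(u_h)$ is bounded in $E$. By Proposition~\ref{comp} we may assume that $u_h\to u$ in $E$ and $\theta_h\to\theta$. In the limit, $\langle f'(u),\varphi\rangle=0$ for all $\varphi\in X$, and
\begin{equation}\label{limit}
f(u)+\theta^2=b,\qquad Nf(u)-Q(u)+2\theta=0.
\end{equation}
If $u$ were zero, \eqref{limit} would give $\theta=0$ and then $b=0$. Thus $u\neq0$. The functions $z_h=\min\{u_h,0\}$ satisfy $\|z_h\|_X\leq\|u_h\|_X$ and $g(u_h)z_h=0$. Therefore $m\|z_h\|_p^p\leq\langle f'(u_h),z_h\rangle\to0$, and $u\geq0$.

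Finally, let $\varphi\in C_c^\infty(\R^N)$. As $u$ is radial, $\langle f'(u),\varphi\circ\mathcal R\rangle=\langle f'(u),\varphi\rangle$ for every $\mathcal R\in O(N)$. The average $\bar\varphi$ of $\varphi\circ\mathcal R$ over $O(N)$ belongs to $X$, so Fubini's theorem gives $\langle f'(u),\varphi\rangle=\langle f'(u),\bar\varphi\rangle=0$. Hence $u$ solves \eqref{eq} in the sense of distributions. \qed

\section{Proof of Theorem \ref{sym}}

Let $u\in E$ be a nonnegative distributional solution of \eqref{eq}, regarded as a function of $r=|x|$. Set $L(s,\tau)=j(s,|\tau|)$ and $P=L_\tau(u,u')$. For a constant $\ell\geq0$, consider the energy
$$
\En_\ell=Pu'-L(u,u')+G(u)-G(\ell)-V\,\frac{u^p-\ell^p}{p}.
$$
Since $j$ is only $C^1$, we differentiate it by means of the Legendre transform.

\begin{lemma}\label{energy}
The functions $u$, $P$ and $\En_\ell$ are of class $C^1$ on $(0,\infty)$, and
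\begin{gather}
(r^{N-1}P)'=r^{N-1}\big(L_s(u,u')+Vu^{p-1}-g(u)\big),\label{ode}\\
\En_\ell'=-\frac{N-1}{r}Pu'-V'\,\frac{u^p-\ell^p}{p}.\label{Eder}
\end{gather}
\end{lemma}

\begin{proof}
Radial test functions give \eqref{ode} in the sense of distributions on $(0,\infty)$. Its right-hand side is locally integrable, so $P$ has a continuous representative. The map $L_\tau(s,\cdot)$ is a strictly increasing bijection of $\R$, with $|L_\tau(s,\tau)|\geq\alpha|\tau|^{p-1}$. Call its inverse $\psi(s,\cdot)$. Then $\psi$ is locally bounded on $\R^2$ and has closed graph, so it is continuous. Thus $u'=\psi(u,P)$ is continuous, and $P\in C^1$ by \eqref{ode}.

For $z=(s,y)\in\R^2$, let $\Phi(z,\tau)=y\tau-L(s,\tau)$ and $H(z)=\max_\tau\Phi(z,\tau)=\Phi(z,\psi(z))$. We have
$$
\Phi(z_1,\psi(z))-\Phi(z,\psi(z))\leq H(z_1)-H(z)\leq\Phi(z_1,\psi(z_1))-\Phi(z,\psi(z_1)).
$$
By the mean value theorem and the continuity of $\psi$, it follows that $H\in C^1$, with $H_y=\psi$ and $H_s=-L_s(s,\psi)$. Hence $Pu'-L(u,u')=H(u,P)$ is $C^1$, with derivative $(P'-L_s(u,u'))u'$. Inserting \eqref{ode}, we obtain \eqref{Eder}.
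\end{proof}

\subsection{Proof of Theorem \ref{sym} concluded}
Suppose that $u'(r_0)>0$ for some $r_0>0$. Let $r_1\in[0,r_0)$ be the least number such that $u'>0$ on $(r_1,r_0]$, and let $\ell=u(r_1^+)\geq0$.

We claim that $u'(r_1^+)=0$. This is clear if $r_1>0$. If $r_1=0$, then on $(0,r_0]$ the function $u$ is bounded, $P>0$, and $L_s(u,u')\leq\kappa Pu'$ with $\kappa=\beta/\alpha$. By \eqref{ode}, the positive function $Z=r^{N-1}Pe^{-\kappa u}$ satisfies $Z'\leq Cr^{N-1}$ there. Moreover $\liminf_{r\to0}Z=0$. Otherwise, since $P\leq\beta(u')^{p-1}$, near zero $u'$ would exceed a positive multiple of the non-integrable function $r^{-(N-1)/(p-1)}$, and $u$ would be unbounded. It follows that $Z\leq Cr^N$. So $\alpha(u')^{p-1}\leq P\leq Cr$, which proves the claim. Consequently $\En_\ell(r_1^+)=0$.

Let $r_2\in(r_0,\infty]$ be maximal with $u>\ell$ on $(r_1,r_2)$. Then $u(r)\to\ell$ as $r\to r_2$; when $r_2=\infty$, this holds because $u\to0$ forces $\ell=0$. Since $Pu'\geq L(u,u')$ and $V$ is bounded, $\liminf_{r\to r_2}\En_\ell\geq0$. On the other hand, \eqref{Eder} and $V'\geq0$ give $\En_\ell'\leq0$ on $(r_1,r_2)$ and $\En_\ell'(r_0)<0$. This contradicts $\En_\ell(r_1^+)=0$. Hence $u'\leq0$, and the existence statement follows from Theorem~\ref{rad}. \qed

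\subsection{The energy level}
Let $w$ be as in Lemma~\ref{geo}. Denote by $c$ and $\crad$ the infimum of $\max f\circ\gamma$ over the continuous paths from $0$ to $w$ in $W^{1,p}(\R^N)$ and in $E$, respectively. Clearly $c\leq\crad$. Equality is shown in \cite{PS} for constant $V$ and $p$-homogeneous $j(s,\cdot)$. We obtain it whenever $V$ is nondecreasing.

For this we recall some properties of the Schwarz symmetrization of nonnegative, compactly supported Lipschitz functions $v,z$ (see \cite{Br}). The function $v^*$ is Lipschitz and equimeasurable with $v$, and $\|v^*-z^*\|_\infty\leq\|v-z\|_\infty$. If $V$ is nondecreasing, the Hardy--Littlewood inequality gives $\int V(v^*)^p\leq\int Vv^p$. Finally, $\int j(v^*,|Dv^*|)\leq\int j(v,|Dv|)$ for every continuous $j\geq0$ which is convex and nondecreasing in its second variable and satisfies $j(s,0)=0$; see \cite[Theorem 4.3]{Br} or \cite[Corollary 3.3]{HS}.

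\begin{proposition}\label{levels}
The solution found in Section~\ref{concl} satisfies $f(u)=\crad$. If $V$ is nondecreasing, then $c=\crad$.
\end{proposition}

\begin{proof}
Since $f$ is continuous, uniform approximation of paths shows that $c$ and $\crad$ can be computed on polygonal paths whose vertices are Lipschitz and compactly supported. If $\gamma$ is such a path in $E$, then $(0,\gamma)$ is continuous in $\R\times X$, so $b\leq\crad$. The inequality $F(\theta,v)\geq f(T_\theta v)$ gives $b\geq\crad$. Next, by \eqref{Eder},
$$
(r^N\En_0)'=r^{N-1}\Big[Pu'-\frac1prV'u^p-N\Big(L(u,u')+\frac1pVu^p-G(u)\Big)\Big].
$$
The right-hand side is integrable on $(0,\infty)$, so $r^N\En_0$ has limits at $0$ and at $\infty$. Both vanish, since $r^{N-1}\En_0$ is integrable. Integration gives $Q(u)=Nf(u)$. By \eqref{limit}, $\theta=0$ and $f(u)=b=\crad$.

Now let $V$ be nondecreasing, let $\gamma$ be a polygonal path as above in $W^{1,p}(\R^N)$, and put $v_t=(\gamma(t)^+)^*$. Then $v_0=0$, $v_1=w$ and $f(v_t)\leq f(\gamma(t)^+)\leq f(\gamma(t))$. The functions $v_t$ are bounded in $X$ and supported in a fixed ball, and $t\mapsto v_t$ is continuous in $L^\infty$. The convexity of $J$ in $\xi$ and the bound $|J_s|\leq\beta|\xi|^p$ give, for $\lambda,t,t'\in[0,1]$,
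$$
f\big((1-\lambda)v_t+\lambda v_{t'}\big)\leq(1-\lambda)f(v_t)+\lambda f(v_{t'})+C\|v_t-v_{t'}\|_\infty.
$$
So $f\leq\max f\circ\gamma+o(1)$, as $k\to\infty$, on the radial polygonal path with vertices $v_{i/k}$, $0\leq i\leq k$. Hence $\crad\leq c$.
\end{proof}

\end{document}
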